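\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{abstract}
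We prove that the endomorphism ring of the Jacobian of a curve of genus $g$ over a number field of degree $d$ has rank $O(g\sqrt{dh})$, where $h$ is the larger of $g$ and the Faltings height. For Hurwitz curves, for Galois covers with a given branch locus, and for hyperelliptic and plane curves with small coefficients, all over a fixed number field, this saves a power of the genus, where reduction modulo a prime saves a logarithm.
\end{abstract}

\title[Endomorphisms of Jacobians and heights]{Endomorphisms of Jacobians\\ and the Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G40, 14H40; Secondary 11G30, 11G50}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth, projective, geometrically connected curve of genus $g\geq 2$ in characteristic zero, with Jacobian $J$. The endomorphism ring of $J$ has rank at most $2g^2$. Over $\C$, equality holds exactly when $J$ is isogenous to a power of a CM elliptic curve, which is also the condition for $X\times X$ to have maximal Picard number \cite{Beauville}. It is not known whether the rank can have order $g^2$ when $g$ is large. Equivalently, it is not known whether the copies of one abelian variety of bounded dimension can fill a positive proportion of a Jacobian of large dimension. The problem goes back to Ekedahl and Serre \cite{ES}, who asked whether the genus is bounded when $J$ is isogenous to a product of elliptic curves. The largest example known to us has genus $1777$ \cite{Auffarth}.

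Over a number field $K$, the standard way to bound $\End_K(J)$ is to reduce modulo a prime. Weil's explicit formula prevents the eigenvalues of Frobenius from clustering (see \cite{Serre,Brumer,EHR} for versions of this argument), with the following consequence.

\begin{Theorem}[The explicit formula bound]\label{thm:old}
If $X/K$ has good reduction at a prime of norm $q$, then every isogeny factor of $J$ over $K$ has multiplicity $O_q(g/\log g)$, and $\End_K(J)$ has rank $O_q(g^2/\log g)$.
\end{Theorem}

This method has two limitations. It needs a small prime of good reduction. Moreover, the special fibre alone cannot give more than a logarithmic saving, because both bounds are attained over $\F_p$ by the curves $y^2=t^{p^k+1}+1$ of Tate and Shafarevich \cite{TS}. Much more is known for some special families. For example, Occhipinti and Ulmer \cite{OU} control the factors of small dimension in the Jacobians of the curves $y^m=f(t)$, with $f$ fixed.

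We give a bound which applies to every curve, assumes nothing about its reduction, and comes from an archimedean place. Let $h_F(J)$ be the stable Faltings height of $J$, normalised as in \S\ref{subsec:theta}, and put
$$
h(X):=\max\{g,\,h_F(J)\}.
$$

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $X$ be a curve of genus $g\geq 2$ over a number field $K$ of degree $d$.\\
(i): We have
$$
\rk\End_K(J)\leq C\,g\sqrt{d\,h(X)}.
$$
(ii): If $A$ is a nonzero abelian variety over $K$, and $A^r$ is an isogeny factor of $J$ over $K$, then
$$
r^3\leq C\,d\,g\,h(X)\dim A .
$$
\end{Theorem}

Part (i) also bounds the Picard numbers of $J$ and of $X\times X$ over $K$. Both parts fail for general principally polarised abelian varieties, as the powers of a fixed elliptic curve show. They follow from a single inequality which involves all the simple factors of $\End_K(J)\otimes\R$ (Theorem \ref{thm:sum}).

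To apply Theorem \ref{thm:main} one needs a good upper bound for the Faltings height. The next result supplies one in terms of a map to the line. The height $h(\Delta)$ of a nonzero polynomial is the absolute logarithmic Weil height of the point of projective space given by its coefficients.

\begin{Theorem}\label{thm:covers}
Let $X$ be a curve of genus $g\geq 2$ over $\overline{\Q}$, and let $\pi:X\to\PP^1$ be a finite morphism with monodromy group $G$. Let $\Delta\in\overline{\Q}[t]$ be a nonzero polynomial of degree $s$ vanishing at every finite branch point of $\pi$. Then
$$
h_F(J)\leq g\bigl(\log \#G+h(\Delta)+2\log(s+1)\bigr).
$$
\end{Theorem}

Recall that $X$ is \emph{quasiplatonic} if, geometrically, $X\to X/\Aut(X)$ is a cover of $\PP^1$ with three branch points. Hurwitz curves are examples.

\begin{Corollary}\label{cor:families}
In each of the following cases, let $r$ be the multiplicity of an elliptic curve in $J$ over the ground field. All implied constants are absolute.\\
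(i): If $X$ is a quasiplatonic curve over a number field $K$ of degree $d$, then
$$
\rk\End_K(J)\ll g^{3/2}(d\log g)^{1/2},\qquad r\ll g^{2/3}(d\log g)^{1/3}.
$$
(ii): If $X/\Q$ is given by $y^2=F(t)$, where $F\in\Z[t]$ has no repeated root and has coefficients of absolute value at most $B$, then
$$
\rk\End_\Q(J)\ll g^{3/2}(\log gB)^{1/2},\qquad r\ll g^{2/3}(\log gB)^{1/3}.
$$
(iii): If $X/\Q$ is a smooth plane curve whose equation has integer coefficients of absolute value at most $B$, then
$$
\rk\End_\Q(J)\ll g^{7/4}(\log gB)^{1/2},\qquad r\ll g^{5/6}(\log gB)^{1/3}.
$$
\end{Corollary}

Galois covers of an arbitrary base curve with a fixed branch locus satisfy bounds like those in (i); see \S\ref{subsec:galois}.

\begin{Remark}
These results do not answer the question of Ekedahl and Serre. They show that $\rk\End_K(J)=o(g^2)$ whenever $d\,h(X)=o(g^2)$, and they give nothing beyond that range. In particular, they bound the geometric endomorphism ring only in terms of the degree of its field of definition. For what they say about a Jacobian isogenous to a power of an elliptic curve, see Corollary \ref{cor:power}.
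\end{Remark}

The proof of Theorem \ref{thm:main} uses the N\'eron--Severi classes of $J$ which have degree zero on $X$. Zhang \cite[\S 3]{ZhangSmall} used such classes to prove that the N\'eron--Tate height of $X$ in $J$ is positive as soon as $J$ has Picard number at least $2$. We show that this height has to be large when there are many of them.

Suppose, for instance, that $E^r$ is a factor of $J$. Every real linear combination of maps $X\to E$ gives a nef class, whose curvature on $X(\C)$ is the mass distribution of a holomorphic differential. The arithmetic Hodge index theorem bounds the fluctuation of this distribution by the height of $X$ (Section \ref{sec:heights}). In the opposite direction, a space of differentials of dimension $r$ on a surface of genus $g$ always contains an element with a proportion $\gg r/g$ of its mass in one small disc or one collar (Section \ref{sec:concentration}). We compare the two statements in Section \ref{sec:proof}. Section \ref{sec:covers}, which is independent of the earlier ones, proves Theorem \ref{thm:covers}, and Section \ref{sec:examples} contains the examples.

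\section{Heights of N\'eron--Severi classes}\label{sec:heights}

This section collects known facts from Arakelov theory in the form in which we use them. We fix a curve $X$ of genus $g\geq 2$ over a number field $K$ of degree $d$.

\subsection{Notation}
For a holomorphic differential $\eta$ on a compact Riemann surface $S$, write
$$
|\eta|^2:=\tfrac{i}{2}\,\eta\wedge\overline{\eta},\qquad \|\eta\|^2:=\int_S|\eta|^2 .
$$
For a smooth real function $\phi$ on $S$, let $D(\phi):=\int_S d\phi\wedge *d\phi$ be its Dirichlet integral. It depends only on the complex structure.

\begin{Definition}
For a smooth real $2$-form $\kappa$ on $S$ with $\int_S\kappa=0$, put
$$
\|\kappa\|_*:=\sup\left\{\int_S\phi\,\kappa\;:\;D(\phi)\leq 1\right\}.
$$
\end{Definition}

Let $R:=\End_K(J)\otimes\R$, let $\dagger$ be the Rosati involution of the principal polarisation, and let $R^+$ be the space of elements fixed by $\dagger$. For an embedding $\sigma:K\to\C$, the algebra $R$ acts faithfully by pullback on $H^0(J_\sigma,\Omega^1)=H^0(X_\sigma,\Omega^1)$. Under this action $\dagger$ becomes the adjoint for the norm $\|\cdot\|$ \cite[\S 5.1]{BL}.

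\subsection{The pairing}
Choose a symmetric line bundle $\Theta$ on $J_{\overline K}$ giving the principal polarisation, and a divisor class $\alpha$ such that $(2g-2)\alpha$ is the canonical class. Let $\iota:X\to J$ be the map $P\mapsto P-\alpha$. Let $K'/K$ be a finite extension over which $\Theta$ and $\alpha$ are defined and $X$ has semistable reduction.

A symmetric line bundle on $J$, rigidified at the origin, has a canonical adelic metric \cite[\S 2]{ZhangSmall}. This metric is integrable, has translation-invariant curvature at the archimedean places, and is compatible with tensor products and with pullback by endomorphisms. Up to torsion, the resulting adelic line bundle depends only on the N\'eron--Severi class. The polarisation identifies rational N\'eron--Severi classes with symmetric rational endomorphisms, and $u^*\Theta$ corresponds to $u^\dagger u$ \cite[\S 5.2]{BL}. Pulling back by $\iota$ and extending linearly, we attach to each $z\in R^+$ a real linear combination $\overline{L}_z$ of integrable adelic line bundles on $X_{K'}$.

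\begin{Definition}
For $z,z'\in R^+$, put
$$
\langle z,z'\rangle:=\frac{\overline{L}_z\cdot\overline{L}_{z'}}{[K':\Q]},
$$
using the intersection product of \cite[\S 1]{ZhangSmall}. We write $\deg z$ for the degree of $\overline{L}_z$ on $X$.
\end{Definition}

Let $\psi_1,\ldots,\psi_g$ be an orthonormal basis of $H^0(X_\sigma,\Omega^1)$. At every embedding of $K'$ extending $\sigma$, the curvature form of $\overline{L}_1$ is $\sum_k|\psi_k|^2$, and more generally that of $\overline{L}_{u^\dagger u}$ is
\begin{equation}\label{eq:curvature}
\kappa_\sigma(u^\dagger u)=\sum_{k=1}^g|u^*\psi_k|^2 .
\end{equation}
This holds for $u\in\End_K(J)$ by functoriality, and then for all $u\in R$ because both sides are quadratic in $u$. The elements $u^\dagger u$ span $R^+$. Hence, for every $z\in R^+$, the curvature $\kappa_\sigma(z)$ of $\overline{L}_z$ depends only on the embedding $\sigma$ of $K$, and not on its extension to $K'$. Its integral is $\deg z$.

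\begin{Lemma}\label{lem:nef}
For all $u,v\in R$ we have $\langle u^\dagger u,v^\dagger v\rangle\geq 0$.
\end{Lemma}

\begin{proof}
By homogeneity and continuity we may assume that $u,v\in\End_K(J)$. Embed $J$ in $\PP^N$ by $\Theta^{\otimes 3}$, and give $\cO(1)$ its standard model and the Fubini--Study metric. The canonical metric on $\Theta^{\otimes 3}$ is the limit of the metrics of $4^{-k}[2^k]^*\overline{\cO}(1)$. It is therefore enough to show that $\overline{M}\cdot\overline{M}'\geq 0$ when $\overline{M}$ and $\overline{M}'$ are pullbacks of $\overline{\cO}(1)$ to a model of $X_{K'}$. Both bundles have non-negative curvature and are generated by sections of norm at most $1$, so both have non-negative degree on every integral curve of the model. If $\ell$ is a nonzero section of $\overline M$ of norm at most $1$, then
$$
\overline{M}\cdot\overline{M}'=\widehat{\deg}\bigl(\overline{M}'|_{\operatorname{div}\ell}\bigr)-\sum_{\sigma':K'\to\C}\int_{X_{\sigma'}}\log\|\ell\|\,c_1(\overline{M}')\geq 0. \qedhere
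$$
\end{proof}

\subsection{Classes of degree zero}
The arithmetic Hodge index theorem says that $\overline{M}\cdot\overline{M}\leq 0$ for every integrable adelic line bundle $\overline{M}$ of degree zero on a curve over a number field. It is due to Faltings \cite{FaltingsCalculus} and Hriljac \cite{Hriljac}; see \cite{YZ} for the adelic formulation. We need it with the archimedean contribution made visible.

\begin{Lemma}\label{lem:hodge}
If $z\in R^+$ has degree zero, then
$$
-\langle z,z\rangle\geq\frac{2\pi}{d}\sum_{\sigma:K\to\C}\|\kappa_\sigma(z)\|_*^2 .
$$
\end{Lemma}

\begin{proof}
The hyperplane $\deg z=0$ is rational, so by continuity we may assume that $z$ is rational. For each $\sigma$ there is a unique smooth function $\phi_\sigma$ with
$$
\tfrac{i}{\pi}\,\partial\overline{\partial}\phi_\sigma=-\kappa_\sigma(z),\qquad\int\phi_\sigma\,\kappa_\sigma(1)=0 .
$$
By uniqueness, these functions are compatible with complex conjugation. Integration by parts gives $\int\chi\,\kappa_\sigma(z)=\frac{1}{2\pi}\int d\chi\wedge*d\phi_\sigma$ for every smooth $\chi$. Thus
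$$
\|\kappa_\sigma(z)\|_*^2=\frac{D(\phi_\sigma)}{4\pi^2},\qquad\int\phi_\sigma\,\kappa_\sigma(z)=\frac{D(\phi_\sigma)}{2\pi}.
$$
Let $\overline{M}$ be obtained from $\overline{L}_z$ by multiplying the metric by $\exp(-\phi_\sigma)$ at each of the $[K':K]$ embeddings above $\sigma$. Then
\begin{align*}
0\geq\frac{\overline{M}\cdot\overline{M}}{[K':\Q]}
&=\langle z,z\rangle+\frac1d\sum_\sigma\left(2\int\phi_\sigma\,\kappa_\sigma(z)-\frac{D(\phi_\sigma)}{2\pi}\right)\\
&=\langle z,z\rangle+\frac{2\pi}{d}\sum_\sigma\|\kappa_\sigma(z)\|_*^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The principal polarisation}\label{subsec:theta}
Let $\cX$ be the minimal regular model of $X$ over $\cO_{K'}$. The stable Faltings height is
$$
h_F(J)=\frac{1}{[K':\Q]}\,\widehat{\deg}\,\det H^0(\cX,\omega_{\cX/\cO_{K'}}),
$$
where $H^0(X_\sigma,\Omega^1)$ carries the norm $\|\cdot\|$ above. Let $\omega_a^2$ be the self-intersection of Zhang's admissible dualising sheaf, divided by $[K':\Q]$.

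\begin{Lemma}\label{lem:theta}
We have $\langle 1,1\rangle\leq 15\,h(X)$.
\end{Lemma}

\begin{proof}
The normalised N\'eron--Tate height of the curve $\iota(X)$ is by definition $\langle1,1\rangle/2g$. By \cite[Theorem 5.6]{ZhangAdm} it equals $\omega_a^2/(8g-8)$; see \cite[(1.3)]{deJong} for this normalisation. Hence
$$
\langle1,1\rangle=\frac{g}{4g-4}\,\omega_a^2\leq\frac12\,\omega_a^2 .
$$
Next, \cite[Theorems 1.5 and 1.6]{deJong} express $h_F(J)+g\log(\pi\sqrt2)$ as the sum of $\omega_a^2/12$ and non-negative local terms. These theorems rest on the arithmetic Noether formula and on the formula of Wilms \cite{Wilms} for the Faltings delta invariant. It follows that
$$
\omega_a^2\leq 12\,h_F(J)+6g\log(2\pi^2)\leq 12\,h_F(J)+18g\leq 30\,h(X).\qedhere
$$
\end{proof}

\section{Concentration of holomorphic differentials}\label{sec:concentration}

In this section $S$ is a compact Riemann surface of genus $g\geq 2$. All constants are absolute. In particular they do not depend on the injectivity radius of $S$.

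\subsection{Discs and collars}

\begin{Definition}
A \emph{patch} is a chain $U(0)\subset U(1)\subset U(2)\subset U(3)$ of open subsets of $S$, together with an injective holomorphic function $w$ on $U(3)$ which maps $U(\tau)$, for $\tau=0,1,2,3$, onto
$$
\{w\in\C:\ \log|w|<b+\tau\}\qquad\text{or onto}\qquad\{w\in\C:\ a-\tau<\log|w|<b+\tau\}.
$$
Here $a<b$ are real numbers. Neither they nor the choice of alternative depends on $\tau$.
\end{Definition}

\begin{Lemma}\label{lem:patches}
There is an absolute constant $c\geq 1$ such that $S$ has a family of at most $cg$ patches whose sets $U(0)$ cover $S$.
\end{Lemma}

\begin{proof}
Give $S$ its hyperbolic metric. We use the collar theorem in the following form \cite[Theorems 4.1.1 and 4.1.6]{Buser}. There are at most $3g-3$ simple closed geodesics of length $\ell\leq 2\arsinh 1$. Each has an embedded collar, with coordinates $|\rho|<\rho_\ell$ and $\theta\in\R/\Z$ and metric $d\rho^2+\ell^2\cosh^2\rho\,d\theta^2$, where $\sinh\rho_\ell\,\sinh(\ell/2)=1$. Outside the collars the injectivity radius is at least $\arsinh 1$. At a point of a collar at distance $\delta$ from its boundary, the hyperbolic sine of the injectivity radius is
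$$
\cosh(\ell/2)\cosh\delta-\sinh\delta\geq \exp(-\delta).
$$

A holomorphic coordinate on a collar is
$$
w=\exp\left(2\pi\int_0^\rho\frac{d\rho'}{\ell\cosh\rho'}+2\pi i\theta\right).
$$
On the collar we have $\ell\cosh\rho\leq\ell\coth(\ell/2)<3$. So $\log|w|$ changes by more than $4$ when $\rho$ changes by $2$. For every collar with $\rho_\ell>2$, the set $\{|\rho|<\rho_\ell-2\}$ is therefore the set $U(0)$ of a patch.

Let $S'$ be the complement of these sets. At points of $S'$ the injectivity radius is at least $r_0:=\arsinh(\exp(-2))$. Define $r_1$ by $\tanh(r_1/2)=\exp(-3)\tanh(r_0/2)$. In the disc model, the open balls of radii $r_1$ and $r_0$ about a point of $S'$ are the sets $U(0)$ and $U(3)$ of a patch. Choose a maximal subset of $S'$ with mutual distances at least $r_1$. The balls of radius $r_1$ about its points cover $S'$. The balls of radius $r_1/2$ are embedded and disjoint, and $S$ has area $4\pi(g-1)$, so there are $O(g)$ points.
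\end{proof}

The next lemma says that restriction to a patch behaves like a linear map of bounded rank.

\begin{Lemma}\label{lem:trace}
Let $W$ be a Euclidean space with orthonormal basis $x_1,\ldots,x_n$, and let $\eta:W\to H^0(S,\Omega^1)$ be $\R$-linear. For every patch and every $\tau\in\{0,1,2\}$,
$$
\sum_{j=1}^n\int_{U(\tau)}|\eta(x_j)|^2\leq 3\max_{|x|=1}\int_{U(\tau+1)}|\eta(x)|^2 .
$$
\end{Lemma}

\begin{proof}
Call the maximum $\lambda$. On $U(3)$, expand $\eta(x)=\sum_k a_k(x)\,w^k\,dw/w$, where $k$ runs over $\Z$ for an annulus and over the positive integers for a disc. Let $I(\tau)$ be the interval of finite values of $\log|w|$ on $U(\tau)$. The terms of the expansion are orthogonal on $U(\tau)$, so
$$
\int_{U(\tau)}|\eta(x)|^2=\sum_k|a_k(x)|^2\,m_k(\tau),\qquad m_k(\tau):=2\pi\int_{I(\tau)}\exp(2ku)\,du .
$$
Both translates $I(\tau)\pm1$ lie in $I(\tau+1)$. Hence $m_k(\tau)\leq\exp(-2|k|)\,m_k(\tau+1)$.

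For each $k$, the $\R$-linear map $x\mapsto a_k(x)\,m_k(\tau+1)^{1/2}$ from $W$ to $\C$ has norm at most $\lambda^{1/2}$ and real rank at most $2$. Therefore $\sum_j|a_k(x_j)|^2\,m_k(\tau+1)\leq2\lambda$. The sum in the lemma is thus at most $2\lambda\sum_{k\in\Z}\exp(-2|k|)\leq3\lambda$.
\end{proof}

\subsection{Two differentials with different mass distributions}

\begin{Proposition}\label{prop:concentration}
Let $W$ be a Euclidean space of dimension $n$, and let
$$
\eta_1,\ldots,\eta_e:W\to H^0(S,\Omega^1)
$$
be $\R$-linear isometric embeddings. For a unit vector $x\in W$, define the probability measure $\mu_x:=\frac1e\sum_{l=1}^e|\eta_l(x)|^2$. If $n^2\geq18\,c\,eg$, then there are unit vectors $x,y\in W$ with
$$
\|\mu_x-\mu_y\|_*\geq\frac{n}{48\,c\,eg}.
$$
\end{Proposition}

\begin{proof}
Let $x_1,\ldots,x_n$ be an orthonormal basis of $W$. The measure $\sum_j|\eta_1(x_j)|^2$ has total mass $n$. By Lemma \ref{lem:patches}, it gives mass at least $n/cg$ to the set $U(0)$ of some patch. Fix this patch. Lemma \ref{lem:trace}, applied to $\eta_1$ with $\tau=0$, gives a unit vector $x$ with
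$$
\mu_x(U(1))\geq\frac1e\int_{U(1)}|\eta_1(x)|^2\geq\frac{n}{3\,c\,eg}.
$$
Now apply Lemma \ref{lem:trace} to each $\eta_l$ with $\tau=2$. Here the maximum is at most $1$, so $\sum_j\mu_{x_j}(U(2))\leq3$. Some basis vector $y$ therefore satisfies
$$
\mu_y(U(2))\leq\frac3n\leq\frac{n}{6\,c\,eg}.
$$

Choose a smooth function $\phi:S\to[0,1]$ which equals $1$ on $U(1)$, has compact support in $U(2)$, and is a function of $\log|w|$ with derivative bounded by $2$ in absolute value. In the coordinate $\log w$, the set $U(2)\setminus U(1)$ consists of at most two flat cylinders of area $2\pi$. Hence $D(\phi)\leq16\pi<64$, and
$$
8\,\|\mu_x-\mu_y\|_*\geq\int\phi\,(\mu_x-\mu_y)\geq\mu_x(U(1))-\mu_y(U(2))\geq\frac{n}{6\,c\,eg}.\qedhere
$$
\end{proof}

\section{Bounding the endomorphism algebra}\label{sec:proof}

We return to the notation of Section \ref{sec:heights} and fix one embedding $\sigma:K\to\C$. Since the Rosati involution is positive, there is an isomorphism
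$$
R\simeq\prod_{i}M_{n_i}(\mathbb{D}_i),\qquad \mathbb{D}_i\in\{\R,\C,\mathbb{H}\},
$$
under which $\dagger$ is the conjugate transpose on each factor \cite[\S 21]{Mumford}. Let $e_i\geq1$ be the complex rank with which a primitive idempotent of the $i$th factor acts on $H^0(X_\sigma,\Omega^1)$. Then
\begin{equation}\label{eq:dimension}
\sum_i n_ie_i=g .
\end{equation}

\begin{Theorem}\label{thm:sum}
There is an absolute constant $C_0$ such that
$$
\sum_i\frac{n_i^3}{e_i}\leq C_0\,d\,g\,h(X).
$$
\end{Theorem}

\subsection{One simple factor}
Let $\varepsilon_i\in R^+$ be the identity element of the $i$th factor, and put $T_i:=\langle\varepsilon_i,1\rangle$. By Lemmas \ref{lem:nef} and \ref{lem:theta},
\begin{equation}\label{eq:total}
T_i\geq0,\qquad\sum_iT_i=\langle1,1\rangle\leq15\,h(X).
\end{equation}

\begin{Proposition}\label{prop:factor}
If $n_i^2\geq72\,c\,e_ig$, then $n_i^3/e_i\leq3\,(96c)^2\,d\,g\,T_i$.
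\end{Proposition}

\begin{proof}
We drop the index $i$. For a column vector $x\in\R^n$, let
$$
p_x:=xx^{t}\in M_n(\R)\subset M_n(\mathbb{D})\subset R .
$$
If $|x|=1$, then $p_x$ is a symmetric idempotent, so $p_x=p_x^\dagger p_x$.

We first compute the curvature of $p_x$. Let $V$ be the image of $\varepsilon$ in $H^0(X_\sigma,\Omega^1)$. The rule $u\mapsto(u^\dagger)^*$ makes $V$ a module over $M_n(\R)$ on which transposition is the adjoint. Hence $V$ is isometric, as a module, to $\R^n\otimes_\R V'$, where $V'$ is a Hermitian space of complex dimension $e$. Let $v_1,\ldots,v_e$ be an orthonormal basis of $V'$, and put $\eta_l(x):=x\otimes v_l$. Each $\eta_l$ is an isometric embedding of $\R^n$. For a unit vector $x$, the element $p_x$ acts on $H^0(X_\sigma,\Omega^1)$ as the orthogonal projection onto $x\otimes V'$. By \eqref{eq:curvature},
$$
\kappa_\sigma(p_x)=\sum_{l=1}^e|\eta_l(x)|^2=e\mu_x,\qquad\deg p_x=e,
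$$
with $\mu_x$ as in Proposition \ref{prop:concentration}.

Next we discard the directions of large height. The quadratic form $Q(x):=\langle p_x,1\rangle$ on $\R^n$ is positive semidefinite by Lemma \ref{lem:nef}, and its trace is $T$. Let $W$ be the span of orthonormal eigenvectors for its $\lceil n/2\rceil$ smallest eigenvalues. Then $Q(x)\leq2T/n$ for every unit vector $x\in W$.

For such an $x$, the element $z_x:=p_x/e-1/g$ of $R^+$ has degree zero. Its curvature at $\sigma$ is $\mu_x-\mu$, where $\mu:=\kappa_\sigma(1)/g$. By Lemma \ref{lem:hodge}, and then Lemma \ref{lem:nef},
$$
\frac{2\pi}{d}\,\|\mu_x-\mu\|_*^2\leq-\langle z_x,z_x\rangle=\frac{2Q(x)}{eg}-\frac{\langle p_x,p_x\rangle}{e^2}-\frac{\langle1,1\rangle}{g^2}\leq\frac{4T}{neg}.
$$
The triangle inequality now shows that all unit vectors $x,y\in W$ satisfy
\begin{equation}\label{eq:upper}
\|\mu_x-\mu_y\|_*^2\leq\frac{8\,dT}{\pi\,neg}\leq\frac{3\,dT}{neg}.
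\end{equation}

Finally, $(\dim W)^2\geq n^2/4\geq18\,c\,eg$. So Proposition \ref{prop:concentration} applies to $W$, and gives unit vectors $x,y\in W$ with
$$
\|\mu_x-\mu_y\|_*\geq\frac{n}{96\,c\,eg}.
$$
Comparing this with \eqref{eq:upper} proves the proposition.
\end{proof}

\subsection{Summing over the factors}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
By Proposition \ref{prop:factor} and \eqref{eq:total}, the factors with $n_i^2\geq72\,c\,e_ig$ contribute at most $45\,(96c)^2\,d\,g\,h(X)$ to the sum. By \eqref{eq:dimension}, the other factors contribute at most
$$
72\,c\,g\sum_in_i\leq72\,c\,g^2\leq72\,c\,g\,h(X).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i): By the Cauchy--Schwarz inequality, \eqref{eq:dimension} and Theorem \ref{thm:sum},
$$
\dim_\R R\leq4\sum_in_i^2\leq4\Bigl(\sum_i\frac{n_i^3}{e_i}\Bigr)^{1/2}\Bigl(\sum_in_ie_i\Bigr)^{1/2}\leq4\,g\sqrt{C_0\,d\,h(X)}.
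$$

(ii): We may replace $A$ by one of its $K$-simple factors, and $r$ by the exact multiplicity of that factor. Then $M_r(\End_K(A)\otimes\R)$ is a direct factor of $R$. Any one of its simple factors has $n_i\geq r$ and $e_i\leq\dim A$, so the claim follows from Theorem \ref{thm:sum}.
\end{proof}

\begin{Remark}
The degree $d$ enters at one point. The vectors $x$ and $y$ are chosen for a single embedding $\sigma$, so we use only one term of the sum in Lemma \ref{lem:hodge}. We see no reason why a differential which is concentrated on $X_\sigma$ should correspond to concentrated differentials on the conjugate surfaces, and we do not know whether the factor $d$ can be removed.
\end{Remark}

\section{Heights of covers of the line}\label{sec:covers}

In this section we prove Theorem \ref{thm:covers}. Javanpeykar \cite{Javanpeykar} bounded the Faltings height of a cover with given branch locus by a polynomial in its degree. We need the ratio $h_F(J)/g$ to be $o(g)$, which that bound does not give. We evaluate differentials at points above roots of unity and apply the product formula to a determinant, as in Bost's slope method \cite{Bost}. At the finite places we use Lenstra's trace argument for bounding the different \cite[\S 4.1]{Javanpeykar}.

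\subsection{Evaluating differentials}
Let $t$ be the coordinate on $\PP^1$, and let $n:=\deg\pi$. Note that $s\geq1$, since $g>0$. For $\eta\in H^0(X,\Omega^1)$, define the function
$$
f_\eta:=\Delta(t)\,\eta/dt .
$$
At a point above the affine line with ramification index $k>1$, the form $dt$ vanishes to order $k-1$ and $\Delta(t)$ vanishes to order at least $k$. Hence $f_\eta$ is regular above the affine line. Above infinity the function $\eta/dt$ vanishes, so $f_\eta$ has fewer than $sn$ poles, counted with multiplicity.

Choose $s$ distinct roots of unity at which $\Delta$ does not vanish. Their fibres contain $sn$ points in all, so a nonzero $f_\eta$ cannot vanish at all of them. We may therefore choose $g$ of these points, say $P_1,\ldots,P_g$, such that
\begin{equation}\label{eq:evaluation}
\eta\mapsto(f_\eta(P_1),\ldots,f_\eta(P_g))
\end{equation}
is an isomorphism.

Let $L$ be a number field over which $X$, $\pi$, $\Delta$ and the $P_j$ are defined. We take $L$ so large that $X$ has semistable reduction and the Galois closure of $L(X)/L(t)$ has group $G$. Let $\cX$ be the minimal regular model, and put $\Lambda:=H^0(\cX,\omega_{\cX/\cO_L})$. For a place $v$ of $L$, let $|\cdot|_v$ extend the usual absolute value of $\Q$ at the place below $v$. Let $\|\Delta\|_v$ be the largest absolute value of a coefficient of $\Delta$. In the next two lemmas $P$ is one of the $P_j$, and $b:=t(P)$.

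\subsection{Local estimates}

\begin{Lemma}\label{lem:arch}
If $v$ is archimedean, then $|f_\eta(P)|_v\leq(s+1)^2\,\|\Delta\|_v\,\|\eta\|$ for every holomorphic differential $\eta$ on the corresponding Riemann surface.
\end{Lemma}

\begin{proof}
Let $\rho$ be the smaller of $1/s$ and the distance from $b$ to the nearest root of $\Delta$. The disc $|t-b|<\rho$ lifts isomorphically to a neighbourhood of $P$. The mean value inequality on this disc gives
$$
|(\eta/dt)(P)|\leq\frac{\|\eta\|}{\sqrt{\pi}\,\rho}.
$$
If $\rho=1/s$, then $|\Delta(b)|/\rho\leq s(s+1)\|\Delta\|_v$. Otherwise $\Delta$ has a root at distance $\rho$ from $b$, and
$$
\frac{|\Delta(b)|}{\rho}\leq\max_{|t|\leq1+1/s}|\Delta'(t)|\leq\frac32\,s(s+1)\|\Delta\|_v .
$$
As $3/2<\sqrt\pi$, the lemma follows in both cases.
\end{proof}

\begin{Lemma}\label{lem:nonarch}
If $v$ is finite and $\eta$ lies in the localisation of $\Lambda$ at $v$, then
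$$
|f_\eta(P)|_v\leq|\#G|_v^{-1}\,\|\Delta\|_v .
$$
\end{Lemma}

\begin{proof}
Put $u:=\eta/dt$, and let $|\cdot|_w$ be an extension to $L(X)$ of the Gauss norm at $v$ on $L(t)$. We claim that
\begin{equation}\label{eq:gauss}
|u|_w\leq|\#G|_v^{-1}.
\end{equation}

Let $\mathcal A$ be the valuation ring of the Gauss norm, that is, the local ring of $\PP^1_{\cO_L}$ at the generic point of the fibre at $v$. A uniformiser $\varpi$ of $L$ at $v$ is also a uniformiser of $\mathcal A$. Let $\mathcal B$ be the integral closure of $\mathcal A$ in $L(X)$. After finitely many blow-ups of closed points, $\cX$ becomes a regular model $\cX'$ on which $\pi$ is a morphism. The form $\eta$ remains a regular section of the dualising sheaf under these blow-ups. The base change of $\cX'$ to $\Spec\mathcal A$ is $\Spec\mathcal B$, and the dualising sheaf there is $dt$ times the inverse different of $\mathcal B/\mathcal A$ \cite[\S 6.4]{Liu}. On completing, we obtain
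$$
\Tr(u\widehat{\mathcal B}_w)\subset\widehat{\mathcal A}.
$$
Let $m$ be the local degree at $w$. It divides the order of a decomposition group, so it divides $\#G$. The element $(m\varpi)^{-1}$ has trace $\varpi^{-1}$, and hence does not lie in $u\widehat{\mathcal B}_w$. Thus
$$
|u|_w<|m\varpi|_v^{-1}\leq|\#G|_v^{-1}\,|\varpi|_v^{-1}.
$$
By semistability, the lattice $\Lambda$ commutes with finite extensions of $L$. We may therefore repeat the argument over extensions which are totally ramified at $v$, using any extension of $w$. As the degree grows, $|\varpi|_v$ tends to $1$. This proves \eqref{eq:gauss}.

Put $\gamma:=|\#G|_v^{-1}\|\Delta\|_v$. By \eqref{eq:gauss}, $|f_\eta|_w\leq\gamma$ for every $w$. Since $f_\eta$ is regular above the affine line, its characteristic polynomial over $L(t)$ has the form
$$
Y^n+a_1(t)Y^{n-1}+\cdots+a_n(t),\qquad a_j\in L[t],
$$
and $a_j$ has Gauss norm at most $\gamma^j$. As $|b|_v=1$, we get $|a_j(b)|_v\leq\gamma^j$. The value $f_\eta(P)$ is a root of this polynomial at $t=b$, so $|f_\eta(P)|_v\leq\gamma$.
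\end{proof}

\subsection{The global estimate}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Let $\eta_1,\ldots,\eta_g$ be an $L$-basis of $H^0(X,\Omega^1)$. Put
$$
\beta:=\eta_1\wedge\cdots\wedge\eta_g,\qquad\delta:=\det\bigl(f_{\eta_k}(P_j)\bigr).
$$
Then $\delta\neq0$, because \eqref{eq:evaluation} is an isomorphism. Let $\|\beta\|_v$ be the norm given by $\det\Lambda$ if $v$ is finite, and by $\|\cdot\|$ if $v$ is archimedean. Let $\gamma_v$ be $|\#G|_v^{-1}\|\Delta\|_v$ in the first case and $(s+1)^2\|\Delta\|_v$ in the second. Lemmas \ref{lem:arch} and \ref{lem:nonarch} say that each of the $g$ linear forms in \eqref{eq:evaluation} has norm at most $\gamma_v$. By Hadamard's inequality, or its ultrametric version,
$$
|\delta|_v\leq\gamma_v^{\,g}\,\|\beta\|_v .
$$
Sum the logarithms with the weights $\nu_v:=[L_v:\Q_v]/[L:\Q]$, and use the product formula for $\delta$ and for $\#G$. This gives
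$$
h_F(J)=-\sum_v\nu_v\log\|\beta\|_v\leq g\sum_v\nu_v\log\gamma_v=g\bigl(\log\#G+h(\Delta)+2\log(s+1)\bigr).\qedhere
$$
\end{proof}

\section{Examples}\label{sec:examples}

The first three examples prove Corollary \ref{cor:families}. In each of them we bound $h(X)$ by Theorem \ref{thm:covers} and insert the result in Theorem \ref{thm:main}.

\subsection{Example 1: Galois covers}\label{subsec:galois}
Let $X$ be quasiplatonic, and let $\pi$ be the quotient by its geometric automorphism group, with branch points $0$, $1$ and $\infty$. Take $\Delta=t(t-1)$, which has height zero. Hurwitz's bound $\#G\leq84(g-1)$ gives
$$
h(X)\leq g\log(756\,g).
$$
This proves Corollary \ref{cor:families}(i).

More generally, fix a curve $Y$ over $\overline{\Q}$ and a finite set $\Sigma\subset Y(\overline\Q)$. Let $X$ be a curve of genus at least $2$ over a number field $K$ of degree $d$. Suppose that $X_{\overline\Q}\to Y$ is a Galois cover, unramified outside $\Sigma$, whose group $\Gamma$ has order $n$. Compose it with a fixed map $Y\to\PP^1$, of degree $k$ say. The branch points of the composite lie in a fixed set, and its monodromy group embeds in the wreath product $\Gamma\wr S_k$, of order $k!\,n^k$. Since $g\ll n$, we get $h(X)\ll n\log n$. Hence
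$$
\rk\End_K(J)\ll n^{3/2}(d\log n)^{1/2},
$$
and an abelian variety $A/K$ occurs in $J$ with multiplicity
$$
r\ll n^{2/3}(d\,\dim A\,\log n)^{1/3}.
$$
The implied constants depend only on $Y$ and $\Sigma$.

\subsection{Example 2: Hyperelliptic curves}
Let $X$ be the curve $y^2=F(t)$ of Corollary \ref{cor:families}(ii). Take $\pi=t$ and $\Delta=F$. Then $\#G=2$, $s\leq2g+2$ and $h(\Delta)\leq\log B$. So $h(X)\ll g\log(gB)$, which proves Corollary \ref{cor:families}(ii).

Note that $B$ may be large enough for $X$ to have bad reduction at every prime up to $g^{1-\epsilon}$, and the bounds still save a power of $g$.

\subsection{Example 3: Plane curves}
Let $X$ be a smooth plane curve of degree $m\geq4$, with affine equation $F(t,y)=0$, where $F$ has integer coefficients of absolute value at most $B$. Then $g=(m-1)(m-2)/2$. Take $\pi=t$, so that $\#G\leq m!$. Let $\Delta$ be the resultant of $F$ and $\partial F/\partial y$ with respect to $y$. It is nonzero, has degree at most $2m^2$, and vanishes at the finite branch points.

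The sum of the absolute values of the coefficients of $F$, or of $\partial F/\partial y$, is at most $(m+1)^3B$. Expanding the Sylvester determinant, which has fewer than $2m$ rows, we find
$$
h(\Delta)\leq2m\log\bigl((m+1)^3B\bigr).
$$
Therefore $h(X)\ll gm\log(mB)\ll g^{3/2}\log(gB)$. This proves Corollary \ref{cor:families}(iii).

\subsection{Example 4: Powers of an elliptic curve}

\begin{Corollary}\label{cor:power}
Let $X$ be a curve of genus $g\geq2$ over a number field $K$ of degree $d$. Suppose that $J$ is isogenous over $K$ to $E^g$, where $E$ is an elliptic curve. Let $C$ be the constant of Theorem \ref{thm:main}.\\
(i): We have $d\,h(X)\geq g^2/C$.\\
(ii): If $X$ is quasiplatonic, then $d\gg g/\log g$.\\
(iii): Suppose that $f_1,\ldots,f_g:X_{\overline K}\to E_{\overline K}$ are morphisms of degree at most $m$ which induce an isogeny $J_{\overline K}\to E_{\overline K}^g$. Then
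$$
g\leq C\,d\max\left\{1,\ h_F(E)+\tfrac12\log m\right\}.
$$
\end{Corollary}

For given $K$ and $E$, part (iii) says that one of the maps $f_j$ must have degree exponentially large in the genus.

\begin{proof}
Part (i) is Theorem \ref{thm:main}(ii) with $r=g$, and part (ii) follows from it by \S\ref{subsec:galois}.

For part (iii), let $\varphi:J\to E^g$ be the induced isogeny and let $\widehat\varphi:E^g\to J$ be its dual. The endomorphism $\varphi\widehat\varphi$ of $E^g$ is the positive definite Hermitian matrix $H=(f_{j*}f_k^*)$, whose diagonal entries are the degrees of the $f_j$. As an isogeny it has degree $(\det H)^2$. Hence $\deg\widehat\varphi=\det H\leq m^g$ by Hadamard's inequality. Faltings' isogeny lemma \cite[Lemma 5]{FaltingsFinite} gives
$$
h_F(J)\leq h_F(E^g)+\tfrac12\log\deg\widehat\varphi\leq g\left(h_F(E)+\tfrac12\log m\right).
$$
Now apply part (i).
\end{proof}

\end{document}
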